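\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Uniformly Valid Diagnostic Checking for Wasserstein Autoregression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a portmanteau test for the first-order autoregressive transport map model whose chi-square approximation is uniform over the closed parameter range $[-1,1]$, all initial maps, all innovation laws bounded away from degeneracy, and all numbers of lags $2\le K\le K_n=o(n)$. No contraction, smoothness or stationarity assumption is made. We also show that the known Gaussian limit of the residual autocorrelations holds without its regularity conditions, except at the parameter value zero, where it fails. The identity on which the existing sample-splitting test relies is false, and the asymptotic size of that test can be arbitrarily close to one. Finally, when the barycenter is unknown and as few as two observations are drawn from each distribution, we obtain an asymptotically normal estimator and a chi-square test.
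\end{abstract}

\section{Introduction}

Time series of probability distributions arise in demography, finance and climate science. Since distributions do not form a vector space, autoregression has to be reformulated for such data. \citet{zhang2022} and \citet{chen2023} did so in a tangent space of the Wasserstein space. \citet{zhu2023} instead contracted and composed optimal transport maps, which gave the autoregressive transport map (ATM) model, and \citet{ghodrati2024} added a functional parameter to that model.

Diagnostic checking of the ATM(1) model was initiated by \citet{dai2025}. Their Theorems 4.1 and 4.2 state that the first $K$ residual autocorrelations are asymptotically normal. There $K$ is fixed, the process is stationary with a fixed parameter $\alpha_0\in(-1,1)$, a moment contraction condition holds, and the residual maps have square integrable derivatives in the parameter. Their sample-splitting test, modeled on \citet{davis2025}, needs in addition a covariance identity, which they examine numerically; a related condition is used by \citet{tao2026}. They leave open the case where the transport maps must be estimated. The present paper makes three contributions.

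(a) We prove a finite-sample expansion of the residual autocovariances with absolute constants. It leads to our main result, Theorem~\ref{thm:main}: a portmanteau statistic that is asymptotically chi-square uniformly in $\alpha_0\in[-1,1]$, the initial map, the innovation law and the number of lags $K=o(n)$. The only condition on the model is a lower bound on the variability of the innovations.

(b) We determine the limit of the residual autocorrelations at every $\alpha_0\in[-1,1]$. The conclusion of \citet{dai2025} holds without their two regularity assumptions when $\alpha_0\neq0$, and it fails when $\alpha_0=0$. We also disprove the covariance identity: for every $0<|\alpha_0|<1$, their sample-splitting test can reject a smooth, correctly specified model with limiting probability arbitrarily close to one.

(c) We treat estimated maps. We show that centering at the barycenter forces $\alpha_0\ge0$. For all $\alpha_0\in[0,1)$ we then give an asymptotically normal estimator and a chi-square test that use a fixed number of draws from each distribution and do not require the barycenter.

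Two ingredients of (a) have Euclidean or Hilbertian precedents. Removing an estimation effect by linearly transforming the residual autocorrelations follows \citet{delgado2011}. Normal limits for white noise statistics with a growing number of lags were obtained by \citet{hong1996} and, for functional data, by \citet{characiejus2020}. Our results are theoretical, and all proofs are in the Appendix.

We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2[0,1]$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the $L^1$ and uniform norms, and $|\cdot|$ for the Euclidean norm. The identity map is $\id$, and the sign of $0$ is taken to be $+$. The symbols $\to_d$ and $\to_p$ denote convergence in distribution and in probability.

\section{Background on optimal transport maps}

After an affine change of variable, all distributions live on $[0,1]$. If $\mu$ and $\nu$ have continuous, strictly increasing distribution functions, the optimal transport map from $\mu$ to $\nu$ is $F_\nu^{-1}\circ F_\mu$. It belongs to the set $\T$ of increasing homeomorphisms of $[0,1]$. Like \citet{ghodrati2024}, we work in $\T$, because the definition of the residual maps presupposes invertibility. Elements of $\T$ need not be absolutely continuous.

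For $T\in\T$ put $D^+(T)=T-\id$ and $D^-(T)=\id-T^{-1}$. The $\alpha$-contraction of \citet{zhu2023} is
\[
[\alpha\odot T]=\id+\max(\alpha,0)D^+(T)+\min(\alpha,0)D^-(T)\in\T,\qquad \alpha\in[-1,1].
\]
For a sign $s\in\{+,-\}$ and $a\in[0,1]$, define
\[
V_a^s(T)=D^s(T)\circ[(sa)\odot T]^{-1}.
\]
These functions are bounded by one, and they will take the place of derivatives in our analysis.

\begin{lem}\label{lem:maps}
Let $T,U,A,B\in\T$, and write $D^\pm=D^\pm(T)$.
\begin{enumerate}
\item[(i)] $\|T^{-1}-U^{-1}\|_1=\|T-U\|_1$ and $\|T\circ A^{-1}-T\circ B^{-1}\|_1\le\|A-B\|_\infty$. Moreover, $\|[\alpha\odot T]-[\alpha'\odot T]\|_\infty\le|\alpha-\alpha'|$.
\item[(ii)] $\|D^-\|=\|D^+\|$, \ $\ip{\id}{D^--D^+}=\|D^+\|^2/2$, \ and \ $\ip{D^+}{D^-}\ge\|D^+\|^3/6$.
\item[(iii)] $\|V_a^s(T)-V_{a'}^s(U)\|_1\le\|T-U\|_1+2|a-a'|$.
\end{enumerate}
\end{lem}

The first identity in (i) is classical and is also used by \citet{zhu2023}. The inequality following it requires no regularity of $T$, and this is what allows us to dispense with smoothness.

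\section{ATM model and estimation}

This section specifies the model, shows that the usual contraction condition is automatic, and studies the least squares estimator on the closed parameter range.

\subsection{Autoregressive transport map model}

We observe $T_0,\dots,T_n$, where
\begin{equation}\label{eq:model}
T_i=T_{\epsilon_i}\circ[\alpha_0\odot T_{i-1}].
\end{equation}
The innovations $T_{\epsilon_i}\in\T$ are i.i.d.\ with $\E T_{\epsilon_i}(x)=x$ for all $x$, and $T_0\in\T$ is independent of $(T_{\epsilon_i})_{i\ge1}$. Let $\F_i$ be the $\sigma$-field generated by the maps and innovations up to time $i$. We write
\[
e_i=T_{\epsilon_i}-\id,\quad D_i^\pm=D^\pm(T_i),\quad S_i(\alpha)=[\alpha\odot T_{i-1}],\quad S_i=S_i(\alpha_0),\quad u_i=T_i-S_i,
\]
so that $\E(u_i\mid\F_{i-1})=0$. Put
\[
\sigma^2=\E\|e_1\|^2,\qquad \tau^2=\E\ip{e_1}{e_2}^2 .
\]
These are $\sigma_1^2$ and $\sigma_2^4$ in \citet{dai2025}. The number $\tau$ is the Hilbert--Schmidt norm of the covariance operator of $e_1$. Hence $\tau\le\sigma^2$, and $\tau>0$ unless $T_{\epsilon_1}=\id$ almost surely. We assume $\tau>0$ throughout.

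For $c>0$, let $\mathcal P_c$ be the class of all models \eqref{eq:model} with $\alpha_0\in[-1,1]$, an arbitrary law of $T_0$, and $\tau\ge c$.

\begin{pro}\label{pro:stat}
For all $T,U\in\T$,
\begin{equation}\label{eq:contract}
\E\big\|T_{\epsilon_1}\circ[\alpha_0\odot T]-T_{\epsilon_1}\circ[\alpha_0\odot U]\big\|_1=|\alpha_0|\,\|T-U\|_1 .
\end{equation}
If $|\alpha_0|<1$, the chain \eqref{eq:model} has a unique stationary law on $\T$, and the stationary solution is ergodic. If this solution satisfies $\E T_i=\id$, then $\alpha_0\ge0$.
\end{pro}

Thus Assumption 3.1 of \citet{dai2025} always holds. In the terms of the sufficient condition given by \citet{zhu2023}, monotonicity makes the mean Lipschitz constant of the innovations equal to one.

\subsection{Estimation}

Let $B_n=\sum_{i=1}^n\|D_{i-1}^+\|^2=\sum_{i=1}^n\|D_{i-1}^-\|^2$. Regressing $D_i^+$ on $D_{i-1}^\pm$ gives
\[
\widehat\alpha_\pm=B_n^{-1}\sum_{i=1}^n\ip{D_i^+}{D_{i-1}^\pm},
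\]
with residual sum of squares $\sum_i\|D_i^+\|^2-B_n\widehat\alpha_\pm^2$. The estimator of \citet{zhu2023} and \citet{dai2025} selects the better fit, that is, whichever of $\widehat\alpha_+,\widehat\alpha_-$ has the larger modulus. We truncate it to $[-1,1]$ and denote it by $\widehat\alpha_n$. A ratio with zero denominator is set to zero.

For the stationary solution, with $s$ the sign of $\alpha_0$, put
\[
\Xi=\E\|D_0^+\|^2,\qquad r=\Xi^{-1}\E\ip{D_0^+}{D_0^-},\qquad m_i=\Xi^{-1}\ip{u_i}{D_{i-1}^s}.
\]
Lemma~\ref{lem:maps}(ii) shows that $0<r<1$.

\begin{thm}\label{thm:est}
\begin{enumerate}
\item[(a)] $\sqrt n(\widehat\alpha_n-\alpha_0)=O_p(1)$ uniformly over $\mathcal P_c$.
\item[(b)] In a fixed stationary model with $0<|\alpha_0|<1$, $\sqrt n(\widehat\alpha_n-\alpha_0)=n^{-1/2}\sum_{i=1}^nm_i+o_p(1)$.
\item[(c)] In a fixed model with $\alpha_0=0$, let $\widetilde e_i=D^-(T_{\epsilon_i})$. Let $(G_+,G_-)$ be centered Gaussian with the covariance matrix of $\sigma^{-2}(\ip{e_2}{e_1},\ip{e_2}{\widetilde e_1})$. Then $\sqrt n\,\widehat\alpha_n\to_dH$, where $H$ is whichever of $G_+,G_-$ has the larger modulus.
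\end{enumerate}
\end{thm}

\section{Diagnostic Tests}

We first expand the residual autocovariances and find their limits. We then construct the uniformly valid test, examine sample splitting, and turn to estimated maps.

\subsection{Residuals and autocorrelation functions}

We use the residual maps of \citet{dai2025}. Their displacements and lagged products are
\[
R_i(\alpha)=T_i\circ S_i(\alpha)^{-1}-\id,\qquad
\Gamma_k(\alpha)=\sum_{i=k+1}^n\ip{R_i(\alpha)}{R_{i-k}(\alpha)} .
\]
Note that $R_i(\alpha_0)=e_i$. To allow $\alpha$ and $\alpha_0$ to have different signs, split $\alpha-\alpha_0$ into
\[
\delta_+=\max(\alpha,0)-\max(\alpha_0,0),\qquad \delta_-=\min(\alpha,0)-\min(\alpha_0,0).
\]
Let $V_i^\pm=V^\pm_{|\alpha_0|}(T_{i-1})$ and $L_k^\pm=\sum_{i=k+1}^n\ip{V_i^\pm}{e_{i-k}}$.

\begin{thm}\label{thm:exp}
For every model \eqref{eq:model} with $\alpha_0\in[-1,1]$, every $1\le k<n$ and every $\eta>0$,
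\[
\E\sup_{\alpha\in[-1,1],\ |\alpha-\alpha_0|\le\eta}
\big|\Gamma_k(\alpha)-\Gamma_k(\alpha_0)+\delta_+L_k^++\delta_-L_k^-\big|^2
\le\big(5\sqrt n\,\eta+3n\eta^2\big)^2 .
\]
\end{thm}

At $\eta\asymp n^{-1/2}$ the remainder is bounded in mean square, whatever the lag and the model.

Now estimate $\alpha_0$ from the first $f_n$ transitions and compute $\Gamma_k$ from the last $l_n$. Set $\widehat\rho(k)=\Gamma_k(\widehat\alpha_{f_n})/\Gamma_0(\widehat\alpha_{f_n})$ and $\widehat\rho=(\widehat\rho(k))_{k=1}^K$. As in \citet{dai2025}, assume that $f_n,l_n\to\infty$ and that
\[
k_{ra}=\lim l_n/f_n,\qquad k_{ov}=\lim\max(0,f_n+l_n-n)/f_n
\]
exist and are finite. The full-sample case is $f_n=l_n=n$. For the stationary solution, with $s$ the sign of $\alpha_0$, define
\[
\lambda_k^\pm=\E\ip{V_k^\pm}{e_0},\qquad M_1=-(\lambda_k^s)_{k=1}^K,\qquad M_2=\big(\E[\ip{e_k}{e_0}m_k]\big)_{k=1}^K .
\]

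\begin{thm}\label{thm:acf}
Fix the model and $K\ge1$.
\begin{enumerate}
\item[(a)] If $0<|\alpha_0|<1$ and the process is stationary, then $\sqrt{l_n}\,\widehat\rho\to_d\mathcal N(0,\Sigma)$, where
\[
\Sigma=\sigma^{-4}\big\{\tau^2I_K+k_{ov}(M_1M_2^\top+M_2M_1^\top)+k_{ra}\E(m_1^2)M_1M_1^\top\big\}.
\]
\item[(b)] If $|\alpha_0|=1$, then $\sqrt{l_n}\,\widehat\rho\to_d\mathcal N(0,\sigma^{-4}\tau^2I_K)$.
\item[(c)] If $\alpha_0=0$ and $f_n=l_n=n$, then
\[
\sqrt n\,\widehat\rho(1)\to_dG_+-\max(H,0)-r\min(H,0).
\]
This limit is nondegenerate and has an atom at zero, so it is not Gaussian.
\end{enumerate}
\end{thm}

Part (a) is the conclusion of Theorems 4.1 and 4.2 of \citet{dai2025}, without their Assumptions 3.1 and 4.1.\footnote{For absolutely continuous innovations, their derivative $g_k(\alpha_0,\cdot)$ is $-T_{\epsilon_k}'V_k^s$ and $\E T_{\epsilon_k}'=1$, so the definitions of $M_1$ agree. Our $m_k$ is their $m_{k-1}$, which is the index needed in $M_2$.} Part (b) shows that the estimation effect disappears at the unit roots. Part (c) shows that $\alpha_0=0$ must be excluded from their theorems.

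\subsection{Portmanteau Test}

By Theorem~\ref{thm:exp}, estimation moves the vector of autocovariances along $(L_k^+)_k$ or $(L_k^-)_k$. Both directions matter only when $\alpha_0$ is near zero, and there they are asymptotically parallel. Deleting one direction therefore removes the estimation effect, whatever the limit law of $\widehat\alpha_n$. Since the slopes can vanish, we estimate that direction from a short initial segment, which makes it asymptotically independent of the autocovariances.

Let $q_n=\lceil\log n\rceil$, $p_n=\lfloor n/q_n\rfloor$ and $\check\alpha=\widehat\alpha_{p_n}$, and let $\check s$ be the sign of $\check\alpha$. Define $\widehat\lambda\in\mathbb R^K$ by
\[
\widehat\lambda_k=\frac1{p_n}\sum_{i=k+1}^{p_n}\ip{V_{|\check\alpha|}^{\check s}(T_{i-1})}{R_{i-k}(\check\alpha)}\quad(k\le q_n),\qquad \widehat\lambda_k=0\quad(k>q_n).
\]
Let $\widehat v=\widehat\lambda/|\widehat\lambda|$, or the first basis vector if $\widehat\lambda=0$. From the full sample compute
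\[
\widehat\tau^2=\frac1{n-1}\sum_{i=2}^n\ip{R_i(\widehat\alpha_n)}{R_{i-1}(\widehat\alpha_n)}^2,\qquad
\widehat Z=\Big(\frac{\Gamma_k(\widehat\alpha_n)}{\widehat\tau\sqrt{n-k}}\Big)_{k=1}^K ,
\]
where the lag weights follow \citet{ljung1978}. The test statistic is
\[
Q_{n,K}=|\widehat Z|^2-(\widehat v^\top\widehat Z)^2 .
\]
It involves neither derivatives nor matrix inversion. At level $\beta$, we reject when it exceeds the $(1-\beta)$-quantile of $\chi^2_{K-1}$.

\begin{thm}\label{thm:main}
For every $c>0$ and every sequence $2\le K_n=o(n)$,
\[
\sup_{\Prob\in\mathcal P_c}\ \max_{2\le K\le K_n}\ \sup_{x\in\mathbb R}\
\big|\Prob(Q_{n,K}\le x)-\Prob(\chi^2_{K-1}\le x)\big|\longrightarrow0 .
\]
If the maximum is restricted to $K_n'\le K\le K_n$ with $K_n'\to\infty$, the same holds for the uncorrected statistic $|\widehat Z|^2$.
\end{thm}

The theorem covers $\alpha_0=0$, the unit roots, and parameters that approach these points at any rate. The innovation law may also change with $n$, with no common modulus of continuity.

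\begin{rem}
Beyond $K=o(n)$, chi-square calibration fails even if the innovations are observed. Take $e_i=\varepsilon_i\phi$ with independent fair signs $\varepsilon_i$, so that the analogue of $\widehat Z_k$ is $Z_k=(n-k)^{-1/2}\sum_{i>k}\varepsilon_i\varepsilon_{i-k}$. Counting matching monomials gives
\[
\operatorname{Var}(Z_k^2)=2-\frac2{n-k},\qquad
\operatorname{Cov}(Z_k^2,Z_l^2)=\frac{4\max(n-k-l,0)}{(n-k)(n-l)}\quad(k\neq l).
\]
If $K/n$ has a limit in $(0,1)$, the variance of $(|Z|^2-K)/\sqrt{2K}$ thus has a finite limit greater than one. This variable is a polynomial of degree four in the signs, so its fourth moment is at most $9^4$ times its squared variance \citep[Chapter 9]{odonnell2014}. By uniform integrability it cannot converge to $\mathcal N(0,1)$.
\end{rem}

\begin{rem}
For power, let $\{T_i\}$ be any stationary ergodic sequence in $\T$ with $\widehat\alpha_n\to_p\alpha_*\neq0$, and fix $K$. By Lemma~\ref{lem:maps} and the ergodic theorem, $(\Gamma_k(\widehat\alpha_n)/n)_{k=1}^K$ and $\widehat\lambda$ converge in probability to constant vectors. Whenever these vectors are linearly independent, $Q_{n,K}\to_p\infty$.
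\end{rem}

\subsection{Sample Splitting Approach}

The sample-splitting test of \citet{dai2025} takes $f_n=\lfloor n/2\rfloor$ and $l_n=n$. It compares $n\sigma^4\tau^{-2}|\widehat\rho|^2$, with $\sigma$ and $\tau$ estimated, to a quantile of $\chi^2_K$. By Theorem~\ref{thm:acf}(a), this calibration is correct if
\begin{equation}\label{eq:identity}
M_2=-M_1\E(m_1^2).
\end{equation}
The next result shows that \eqref{eq:identity} can fail by an arbitrarily wide margin.

\begin{thm}\label{thm:split}
Fix $0<|\alpha_0|<1$, $K\ge1$ and $\beta,\beta'\in(0,1)$. There is an innovation law, supported on finitely many $C^\infty$ diffeomorphisms, with the following properties. The stationary model satisfies Assumptions 3.1 and 4.1 of \citet{dai2025} and violates \eqref{eq:identity}. The sample-splitting test of nominal level $\beta$, with any consistent estimators of $\sigma$ and $\tau$, rejects it with limiting probability at least $\beta'$.
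\end{thm}

The identity also fails for very simple innovations, including the families $x+Y(x^2-x)$ and $x+Yx^2(1-x)^2$ used in the numerical check of \citet{dai2025}.

\begin{pro}\label{pro:rank}
Suppose that $e_i$ is a random multiple of one fixed function. Then \eqref{eq:identity} fails for all negative $\alpha_0$ sufficiently close to zero.
\end{pro}

\subsection{Estimated maps}

In applications $T_i=F_{\mu_i}^{-1}\circ F_{\mu_F}$, where the barycenter $\mu_F$ of the distributions $\mu_i$ is unknown and each $\mu_i$ is seen through a sample. Suppose that $F_{\mu_F}\in\T$ and that $\{T_i\}$ is the stationary solution of \eqref{eq:model} with $|\alpha_0|<1$. Since $F_{\mu_F}^{-1}=\E F_{\mu_i}^{-1}$, we have $\E T_i=\id$. By Proposition~\ref{pro:stat}, the whole parameter range of this model is therefore $[0,1)$.

Given all the distributions, we observe for each $i=1,\dots,n$ two samples of fixed size $N\ge1$ from $\mu_i$, all draws being independent. Let $Y_i,Y_i'\in\mathbb R^N$ be the two vectors of order statistics, and use the Euclidean inner product. We include fully observed distributions as the case $N=\infty$, with $Y_i=Y_i'=F_{\mu_i}^{-1}\in L^2[0,1]$.

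Let $X_i=\E(Y_i\mid\mu_i)$ and $\gamma_0=\E\|X_i-\E X_i\|^2$. We need $\gamma_0>0$. This holds for every $N$ if the mean of $\mu_i$ is not almost surely constant. It always holds for large $N$, because $X_i$ determines the integrals of $F_{\mu_i}^{-1}$ against polynomials of degree less than $N$.

The residual maps cannot be recovered from finite samples, so we check the implied autocovariances of $X_i$. Let $W_i=(Y_i+Y_i')/2$, with average $\overline W$, and put
\[
\widehat g_{i,0}=\ip{Y_i-\overline W}{Y_i'-\overline W},\qquad
\widehat g_{i,k}=\ip{W_i-\overline W}{W_{i-k}-\overline W}\ \ (k\ge1),\qquad
\widehat\gamma_k=\frac1n\sum_{i>k}\widehat g_{i,k}.
\]
Using replicates at lag zero is a classical correction for measurement error \citep{fuller1987}. Define
\[
\widetilde\alpha=\widehat\gamma_1/\widehat\gamma_0,\qquad
\widehat c=(\widehat\gamma_k-\widetilde\alpha\widehat\gamma_{k-1})_{k=2}^K,\qquad
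\widehat\zeta_i=(\widehat g_{i,k}-\widetilde\alpha\widehat g_{i-1,k-1})_{k=1}^K\quad(K<i\le n).
\]
Let $\widehat\Lambda=n^{-1}\sum_{|i-j|\le1}\widehat\zeta_i\widehat\zeta_j^\top$, and let $P_a$ be the matrix of the map $x\mapsto(x_k-a^{k-1}x_1)_{k=2}^K$.

\begin{thm}\label{thm:sample}
Fix $K\ge2$ and $1\le N\le\infty$, and suppose $\gamma_0>0$. Then $\widehat\Lambda$ converges in probability to a constant matrix $\Lambda$, and
\[
\sqrt n(\widetilde\alpha-\alpha_0)\to_d\mathcal N(0,\Lambda_{11}/\gamma_0^2),\qquad
\sqrt n\,\widehat c\to_d\mathcal N(0,P_{\alpha_0}\Lambda P_{\alpha_0}^\top).
\]
If $N<\infty$, then $\Lambda$ is positive definite and $n\,\widehat c^\top(P_{\widetilde\alpha}\widehat\Lambda P_{\widetilde\alpha}^\top)^{-1}\widehat c\to_d\chi^2_{K-1}$.
\end{thm}

The case $N=1$ uses two draws per period. Unlike Theorem~\ref{thm:main}, this result is for a fixed model and a fixed number of lags.

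\appendix

\section{Proofs for Sections 2 and 3}

\begin{proof}[Proof of Lemma~\ref{lem:maps}]
(i) Both sides of the first identity equal the area between the two graphs. It gives
\[
\|T\circ A^{-1}-T\circ B^{-1}\|_1=\|A\circ T^{-1}-B\circ T^{-1}\|_1\le\|A-B\|_\infty .
\]
The last bound follows from $|D^\pm|\le1$.

(ii) Write $D=D^+$. Then $D^-\circ T=D$ and $\dd T=\dd x+\dd D$. Also $\int D^2\,\dd D=0$, because $D$ is continuous, of bounded variation, and zero at both endpoints. Hence $\|D^-\|^2=\int D^2\,\dd T=\|D\|^2$, and
\[
\ip{\id}{D^-}=\int(x+D)D\,(\dd x+\dd D)=\ip{\id}{D}+\|D\|^2-\tfrac12\|D\|^2 .
\]
The product $D^+D^-$ is nonnegative everywhere. Let $h=\|D\|_\infty$, and suppose that $D(x_0)=h$; the case $D(x_0)=-h$ is symmetric. On $[x_0,x_0+h]$, monotonicity gives $D^+(x)\ge x_0+h-x$ and $D^-(x)\ge x-x_0$. Thus $\ip{D^+}{D^-}\ge h^3/6$.

(iii) We have $V_a^+(T)=\{(1-a)T^{-1}+a\,\id\}^{-1}-\{(1-a)\id+aT\}^{-1}$ and $V_a^-(T)=-V_a^+(T^{-1})$. Apply the first identity in (i) to each term.
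\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:stat}]
By monotonicity, $\E|T_{\epsilon_1}(x)-T_{\epsilon_1}(y)|=|x-y|$. Together with Lemma~\ref{lem:maps}(i), this gives \eqref{eq:contract}, and hence uniqueness of the stationary law.

For existence we use backward iteration, as in \citet{wu2004}. Let $T_i^{[m]}$ be the value at time $i$ of the chain started from $\id$ at time $i-m$. Then $\E\|T_i^{[m+1]}-T_i^{[m]}\|_1\le|\alpha_0|^m$. So $T_i^{[m]}$ converges almost surely in $L^1$ to a nondecreasing map $T_i$, for which we set $T_i(0)=0$ and $T_i(1)=1$. These maps satisfy \eqref{eq:model} with generalized inverses. They form a stationary ergodic sequence, being a fixed function of the shifted innovations.

It remains to see that $T_i\in\T$. Since $|\alpha_0|<1$, the maps $S_i$ and $T_i$ are strictly increasing. If $\alpha_0\le0$, it follows that $T_{i-1}^{-1}$ is continuous, so $S_i$ and $T_i$ lie in $\T$. If $\alpha_0>0$, let $j(T)\le1$ be the total size of the jumps of $T$, including those at the endpoints. Continuity and unbiasedness of $T_{\epsilon_i}$ give $\E\{j(T_i)\mid\F_{i-1}\}=j(S_i)=\alpha_0j(T_{i-1})$. Stationarity then forces $j(T_i)=0$.

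Finally, $\E D_i^+=\alpha_0\E D_{i-1}^-$ when $\alpha_0<0$. If also $\E T_i=\id$, both expectations vanish, and the second identity in Lemma~\ref{lem:maps}(ii) gives $\E\|D_i^+\|^2=0$. This contradicts $\tau>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
(a) We have $\E(\|T_{\epsilon_i}-T_i\|_1\mid\F_{i-1})=\|S_i-\id\|_1\le\|D_{i-1}^+\|_1$. Therefore
\[
c\le\sigma^2\le\E\|e_i\|_1\le\|D_{i-1}^+\|_1+\E(\|D_i^+\|_1\mid\F_{i-1}).
\]
Summing, and bounding the martingale term by Chebyshev's inequality, we get $nc\le2\sum_{i=1}^n\|D_{i-1}^+\|_1+O_p(\sqrt n)$. By the Cauchy--Schwarz inequality, $\Prob(B_n\ge nc^2/9)\to1$ uniformly over $\mathcal P_c$. Hence
\[
\xi_\pm:=B_n^{-1}\sum_{i=1}^n\ip{u_i}{D_{i-1}^\pm}=O_p(n^{-1/2})
\]
uniformly. Let $r_n=B_n^{-1}\sum_i\ip{D_{i-1}^+}{D_{i-1}^-}\in[0,1]$, and let $s$ be the sign of $\alpha_0$. Then
\[
\widehat\alpha_s=\alpha_0+\xi_s,\qquad\widehat\alpha_{-s}=r_n\alpha_0+\xi_{-s}.
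\]
If $\widehat\alpha_{-s}$ is selected, then $(1-r_n)|\alpha_0|\le|\xi_+|+|\xi_-|$. In either case $|\widehat\alpha_n-\alpha_0|\le2(|\xi_+|+|\xi_-|)$.

(b) By ergodicity, $B_n/n\to_p\Xi$ and $r_n\to_pr<1$. So $\widehat\alpha_n=\alpha_0+\xi_s$ with probability tending to one.

(c) Here $T_i=T_{\epsilon_i}$ for $i\ge1$, and the martingale central limit theorem gives $\sqrt n(\xi_+,\xi_-)\to_d(G_+,G_-)$, with $G_+$ nondegenerate. Suppose that $G_-=bG_+$ almost surely for a constant $b$. Then $\widetilde e_1-be_1$ is almost surely orthogonal to the support of the law of $e_2$, hence to $e_1$. Taking expectations gives $b=r\in(0,1)$. Whether or not the Gaussian pair is degenerate, it follows that
\begin{equation}\label{eq:ties}
\Prob(|G_+|=|G_-|)=0,\qquad\Prob(|G_+|>|G_-|)>0 .
\end{equation}
The continuous mapping theorem completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:exp}--\ref{thm:main}}

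\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Since $\E T_{\epsilon_i}=\id$,
\[
\overline R_i(\alpha):=\E\{R_i(\alpha)\mid\F_{i-1}\}=S_i\circ S_i(\alpha)^{-1}-\id=-\sum_{s=\pm}\delta_s\,D_{i-1}^s\circ S_i(\alpha)^{-1}.
\]
By Lemma~\ref{lem:maps}(i), $R_i$ and $\overline R_i$ are $1$-Lipschitz from $[-1,1]$ to $L^1$. Also $|R_i|\le1$ and $|R_i-\overline R_i|\le1$ pointwise. The terms of
\[
\Phi(\alpha)=\sum_{i>k}\ip{R_i(\alpha)-\overline R_i(\alpha)}{R_{i-k}(\alpha)}
\]
are therefore martingale differences that are $3$-Lipschitz in $\alpha$. Thus $\E\{\Phi(\alpha)-\Phi(\alpha')\}^2\le9n(\alpha-\alpha')^2$. The function $\Phi$ is Lipschitz, so Fubini's theorem and Fatou's lemma give $\E\Phi'(\alpha)^2\le9n$ for almost every $\alpha$. Consequently
\begin{equation}\label{eq:mart}
\E\sup_{|\alpha-\alpha_0|\le\eta}\{\Phi(\alpha)-\Phi(\alpha_0)\}^2\le\eta\int_{|\alpha-\alpha_0|\le\eta}\E\Phi'(\alpha)^2\,\dd\alpha\le18n\eta^2 .
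\end{equation}

Put $\delta=|\alpha-\alpha_0|=|\delta_+|+|\delta_-|$. We claim that $\|D_{i-1}^s\circ S_i(\alpha)^{-1}-V_i^s\|_1\le2\delta$ whenever $\delta_s\neq0$. If $\alpha\alpha_0\ge0$, the first function is $V^s_{|\alpha|}(T_{i-1})$ and Lemma~\ref{lem:maps}(iii) applies. If $\alpha\alpha_0<0$, parts (i) and (iii) of that lemma place the two functions within $2|\alpha|$ and $2|\alpha_0|$ of $D_{i-1}^s$, and $|\alpha|+|\alpha_0|=\delta$. This proves the claim.

Since $\|\overline R_i(\alpha)\|_\infty\le\delta$ and $\|R_{i-k}(\alpha)-e_{i-k}\|_1\le\delta$, we obtain
\[
\big|\ip{\overline R_i(\alpha)}{R_{i-k}(\alpha)}+\ip{\delta_+V_i^++\delta_-V_i^-}{e_{i-k}}\big|\le3\delta^2 .
\]
Sum over $i$ and combine with \eqref{eq:mart}, noting that $\Phi(\alpha_0)=\Gamma_k(\alpha_0)$.
\end{proof}

In the next three lemmas the model may vary with $n$ within $\mathcal P_c$, and $\alpha_0\to\alpha_*$. Constants $C$ depend only on $c$. We fix a sign $s$ and omit it from $V_i^s$, $L_k^s$ and $\lambda_k^s$. The first lemma says that $V_i$ either has short memory or varies slowly along times of the same parity.

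\begin{lem}\label{lem:regimes}
\begin{enumerate}
\item[(a)] Suppose $|\alpha_*|<1$, and extend the innovation sequence to all integer times. Let $V_i^{[m]}=V^s_{|\alpha_0|}(T_{i-1}^{[m]})$ and $L_k^{[m]}=\sum_{i>k}\ip{V_i^{[m]}}{e_{i-k}}$. Then
\[
\frac1n\sum_{i=1}^n\E\|V_i-V_i^{[m]}\|_1\le|\alpha_0|^m+\frac mn,\qquad\operatorname{Var}(L_k^{[m]})\le(m+1)^2n,
\]
and $\E L_k^{[m]}=0$ for $k>m$. For fixed $k$, $L_k/n-\lambda_k\to_p0$.
\item[(b)] Suppose $|\alpha_*|=1$. Then $n^{-1}\sum_{i=3}^n\E\|V_i-V_{i-2}\|_1\to0$. For fixed $k$, $L_k/n\to_p0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first bound follows from \eqref{eq:contract} and Lemma~\ref{lem:maps}(iii). The function $V_i^{[m]}$ depends only on $e_{i-m},\dots,e_{i-1}$, which gives the zero mean. Each summand of $L_k^{[m]}$ involves at most $m+1$ innovations, and each innovation enters at most $m+1$ summands. This gives the variance bound. Every summand has mean within $|\alpha_0|^m$ of $\lambda_k$. Let $n\to\infty$ and then $m\to\infty$.

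(b) By Lemma~\ref{lem:maps}(ii), $\E\|D_i^+\|^2=\alpha_0^2\E\|D_{i-1}^+\|^2+\E\|u_i\|^2$ for either sign of $\alpha_0$. Summing gives
\[
\frac1n\sum_{i=1}^n\E\|u_i\|^2\le1-\alpha_0^2+\frac1n\to0 .
\]
In $L^1$, the map $T_i$ is within $\|u_i\|+1-|\alpha_0|$ of $T_{i-1}$ if $\alpha_0>0$, and of $T_{i-1}^{-1}$ if $\alpha_0<0$. Inversion is an $L^1$ isometry, so in both cases
\[
\|T_i-T_{i-2}\|_1\le\|u_i\|+\|u_{i-1}\|+2(1-|\alpha_0|).
\]
Lemma~\ref{lem:maps}(iii) gives the first assertion. It implies that $L_k=\sum_{i>2k}\ip{V_{i-2k}}{e_{i-k}}+o_p(n)$, and this sum is a martingale with bounded increments.
\end{proof}

For $K=o(n)$, put $w_k=(n-k)^{-1/2}$ and define $Z,d\in\mathbb R^K$ by
\[
\psi_{t,k}=\frac{\ip{e_t}{e_{t-k}}}{\tau},\qquad Z_k=w_k\sum_{t=k+1}^n\psi_{t,k},\qquad d_k=\frac{w_kL_k}{\tau\sqrt n}.
\]
The variables $\psi_{t,k}$ are centered, orthonormal and bounded by $1/c$.

\begin{lem}\label{lem:clt}
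If $K$ is fixed, then $Z\to_d\mathcal N(0,I_K)$. If $K\to\infty$ and $K=o(n)$, then $(|Z|^2-K)/\sqrt{2K}\to_d\mathcal N(0,1)$.
\end{lem}

\begin{proof}
The first assertion is the central limit theorem for bounded $K$-dependent arrays. For the second, write
\[
|Z|^2-K=\sum_kw_k^2\sum_t(\psi_{t,k}^2-1)+2\sum_kw_k^2\sum_{t'<t}\psi_{t,k}\psi_{t',k}.
\]
For each $k$, the first inner sum has $L^2$ norm $O(\sqrt n)$. So does any sum of products with $t'=t-k$, since these are martingale differences. Such terms contribute $O_p(K/\sqrt n)=o_p(\sqrt K)$.

Every other product involves four distinct times and is linear in each of the four innovations. Two such products are uncorrelated unless their sets of times agree, and each set arises from at most two triples $(t,t',k)$. Any deterministic collection of $o(n^2K)$ of these products therefore contributes $o_p(\sqrt K)$.

Form $B=\lfloor n/b\rfloor\to\infty$ consecutive blocks $I_j$ of length $b=\lceil\sqrt{nK}\rceil$. Define $z_j\in\mathbb R^K$ by $z_{j,k}=\sqrt B\,w_k\sum_{t:\ t,t-k\in I_j}\psi_{t,k}$. These vectors are i.i.d.\ and centered, and their covariance matrix is diagonal with entries tending to one uniformly. Keeping only products whose two factors lie in different blocks discards $O\{Kn(b+BK)\}=o(n^2K)$ products. Hence
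\[
|Z|^2-K=\frac2B\sum_{j<j'}z_j^\top z_{j'}+o_p(\sqrt K).
\]

We now use Theorem 1 of \citet{hall1984}. Let $h$ be a symmetric kernel, depending on $n$, with $\E\{h(z_1,z_2)\mid z_1\}=0$, and let $g(x,y)=\E\{h(z_1,x)h(z_1,y)\}$. The theorem states that if
\[
\frac{\E g(z_1,z_2)^2+B^{-1}\E h(z_1,z_2)^4}{\{\E h(z_1,z_2)^2\}^2}\to0,
\]
then $\sum_{j<j'}h(z_j,z_{j'})$ is asymptotically normal with mean zero and variance $B^2\E h^2/2$.

For $h(x,y)=x^\top y$ we have $\E h^2\sim K$ and $\E g^2\sim K$. For fixed $a\in\mathbb R^K$, the variable $a^\top z_1$ is a martingale sum over $t\in I_1$. Given $e_t$, its $t$-th increment is a sum of independent centered bounded terms, so it has $L^4$ norm at most $C|a|\sqrt{B/n}$. Burkholder's inequality gives $\E(a^\top z_1)^4\le C|a|^4$. Hence $\E h^4\le C\E|z_2|^4\le CK^2$, and Hall's condition holds.
\end{proof}

\begin{lem}\label{lem:drift}
If $K\to\infty$ and $K=o(n)$, then $|d|^2=o_p(\sqrt K)$ and $d^\top Z=o_p(\sqrt K)$.
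\end{lem}

\begin{proof}
Let $\bar e_t=e_t$ for $1\le t\le n$ and $\bar e_t=0$ otherwise. For every unit vector $a$,
\[
\Big(\sum_ka_kL_k\Big)^2\le n\sum_{i\in\mathbb Z}\Big\|\sum_ka_k\bar e_{i-k}\Big\|^2=n\sum_{k,l}a_ka_l\Gamma_{|k-l|}(\alpha_0).
\]
The matrix on the right has diagonal entries at most $n$, and its off-diagonal part has Frobenius norm $O_p(K\sqrt n)$. Thus $|d|^2=O_p(1+K/\sqrt n)=o_p(\sqrt K)$.

Next write
\[
d^\top Z=\frac1n\sum_{i=1}^n\ip{V_i}{A_i},\qquad
A_i=\frac{\sqrt n}{\tau}\sum_{k\le\min(K,i-1)}w_k^2\sum_{t=k+1}^n\psi_{t,k}\,e_{i-k}.
\]
For every $I\subset\{1,\dots,n\}$ we claim that
\begin{equation}\label{eq:A}
\Big(\E\Big\|\sum_{i\in I}A_i\Big\|^2\Big)^{1/2}\le C\sqrt{|I|K}+C|I|K/\sqrt n .
\end{equation}
Each term, indexed by $(i,k,t)$, has norm at most $C/\sqrt n$. In at most $2|I|K$ terms the times $t,t-k,i-k$ are not distinct. Two of the other terms, of which there are at most $|I|Kn$, are orthogonal unless their sets of times agree, and each set arises at most six times. This proves \eqref{eq:A}.

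In particular $\E\|A_i\|^2\le CK$. So for any random functions $\widetilde V_i$ bounded by one,
\begin{equation}\label{eq:replace}
\E\Big|\frac1n\sum_i\ip{V_i-\widetilde V_i}{A_i}\Big|\le C\sqrt K\Big(\frac1n\sum_i\E\|V_i-\widetilde V_i\|_1\Big)^{1/2}.
\end{equation}
Fix an integer $m\ge1$.

If $|\alpha_*|<1$, take $\widetilde V_i=V_i^{[m]}$, and define $\widetilde d$ from $L_k^{[m]}$ as $d$ was defined from $L_k$. By Lemma~\ref{lem:regimes}(a), $|\E\widetilde d|\le C\sqrt m$ and $|\widetilde d-\E\widetilde d|=O_p(\sqrt{K/n})$. Since $Z$ has identity covariance,
\[
\frac1n\sum_i\ip{\widetilde V_i}{A_i}=\widetilde d^\top Z=O_p(1)+O_p(K/\sqrt n)=o_p(\sqrt K).
\]
The right side of \eqref{eq:replace} is at most $C\sqrt K\{|\alpha_*|^{m/2}+o(1)\}$.

If $|\alpha_*|=1$, partition all but fewer than $2m$ indices into progressions $\{j,j+2,\dots,j+2(m-1)\}$. Put $\widetilde V_i=V_j$ on each progression and $\widetilde V_i=0$ on the remaining indices. By Lemma~\ref{lem:regimes}(b), the right side of \eqref{eq:replace} is $o(\sqrt K)$. Applying \eqref{eq:A} to each progression gives
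\[
\E\Big|\frac1n\sum_i\ip{\widetilde V_i}{A_i}\Big|\le C\sqrt{K/m}+CK/\sqrt n .
\]

In both cases, let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acf}]
The last $l_n$ transitions follow \eqref{eq:model} with initial map $T_{n-l_n}$, and $\sqrt{l_n}(\widehat\alpha_{f_n}-\alpha_0)=O_p(1)$. The Lipschitz property of $R_i$ gives $\Gamma_0(\widehat\alpha_{f_n})/l_n\to_p\sigma^2$. By Theorem~\ref{thm:exp} and Lemma~\ref{lem:regimes},
\[
\sigma^2\sqrt{l_n}\,\widehat\rho(k)=\frac1{\sqrt{l_n}}\sum_{i=n-l_n+k+1}^n\ip{e_i}{e_{i-k}}-\sqrt{l_n}(\delta_+\lambda_k^++\delta_-\lambda_k^-)+o_p(1).
\]
Here $\delta_\pm$ are evaluated at $\widehat\alpha_{f_n}$, and $\lambda_k^\pm$ is read as $0$ if $|\alpha_0|=1$. This proves (b).

In case (a), Theorem~\ref{thm:est}(b) turns the estimation term into $(M_1)_k\sqrt{l_n}f_n^{-1}\sum_{i\le f_n}m_i+o_p(1)$. Both sums have bounded, jointly stationary and ergodic martingale differences. Their ranges share $\max(0,f_n+l_n-n)+O(1)$ indices. The martingale central limit theorem \citep[Corollary 3.1]{hallheyde} gives the stated limit.

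In case (c), $\lambda_1^+=\sigma^2$ and $\lambda_1^-=r\sigma^2$, and for $k=1$ the first term is $\sigma^2\sqrt n\,\xi_++o_p(1)$. This gives the limit. It equals $0$ on $\{G_+>|G_-|\}$ and $(1-r)G_+\neq0$ on $\{G_+<-|G_-|\}$. Both events have positive probability by \eqref{eq:ties} and symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any sequence of models in $\mathcal P_c$ and of integers $2\le K\le K_n$. By passing to subsequences, we may assume that $\alpha_0\to\alpha_*$ and that $K$ is constant or tends to infinity.

Theorem~\ref{thm:est}(a) and the Lipschitz property of $R_i$ give $\widehat\tau^2/\tau^2=1+O_p(n^{-1/2})$. Put $\widetilde Z=(\widehat\tau/\tau)\widehat Z$, and let $h_\pm=\sqrt n\,\delta_\pm=O_p(1)$, evaluated at $\widehat\alpha_n$. Apply Theorem~\ref{thm:exp} with $\eta$ a large multiple of $n^{-1/2}$, and sum over $k\le K$. This yields
\begin{equation}\label{eq:vec}
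\big|\widetilde Z-Z+h_+d^++h_-d^-\big|=O_p(\sqrt{K/n})=o_p(1).
\end{equation}

Write $Z=Z'+Z''$, where $Z'$ collects the terms with $t\le p_n+q_n$. The unit vector $\widehat v$ is $\F_{p_n}$-measurable and is supported on the coordinates $k\le\min(K,q_n)$. On these coordinates $Z''$ is independent of $\widehat v$, and its entries are uncorrelated with variances at most one. Hence
\begin{equation}\label{eq:pilot}
\E(\widehat v^\top Z'')^2\le1,\qquad\E(\widehat v^\top Z')^2\le Cq_n(p_n+q_n)/n=O(1).
\end{equation}

\emph{Case $K\to\infty$.} By \eqref{eq:vec}, \eqref{eq:pilot} and Lemma~\ref{lem:drift},
\[
|\widetilde Z|^2=|Z|^2+o_p(\sqrt K),\qquad(\widehat v^\top\widetilde Z)^2=o_p(\sqrt K).
\]
Replacing $\tau$ by $\widehat\tau$ changes these quantities by $O_p(K/\sqrt n)=o_p(\sqrt K)$. By Lemma~\ref{lem:clt}, both $Q_{n,K}$ and $|\widehat Z|^2$ converge to $\mathcal N(0,1)$ after centering by $K$ and dividing by $\sqrt{2K}$. So does $\chi^2_{K-1}$.

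\emph{Case $K$ constant.} Let $\Pi=I_K-\widehat v\widehat v^\top$. We claim that
\begin{equation}\label{eq:kill}
\Pi(h_+d^++h_-d^-)\to_p0 .
\end{equation}
If $|\alpha_*|=1$, then $d^\pm\to_p0$ by Lemma~\ref{lem:regimes}(b).

Otherwise, pass to a subsequence along which $(\lambda_k^\pm)_{k=1}^K\to\lambda_*^\pm$. By Lemma~\ref{lem:regimes}(a), $\tau d^\pm\to_p\lambda_*^\pm$. By Lemma~\ref{lem:maps}, $\widehat\lambda_k$ is within $3|\check\alpha-\alpha_0|$ of $L_k^{\check s}/p_n$ computed on the first $p_n$ transitions. So $\widehat\lambda-\lambda_*^{\check s}\to_p0$. Since $\Pi\widehat\lambda=0$, we get $\Pi\lambda_*^{\check s}\to_p0$.

If $\alpha_*\neq0$, then with probability tending to one $\check s$ is the sign of $\alpha_*$ and $h_{-\check s}=0$. This gives \eqref{eq:kill}.

If $\alpha_*=0$, use $\E\|T_i-T_{\epsilon_i}\|_1\le|\alpha_0|$ and Lemma~\ref{lem:maps}(iii) to obtain
\[
\big|\lambda_k^s-\E\ip{D^s(T_{\epsilon_{k-1}})}{e_0}\big|\le3|\alpha_0| .
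\]
The expectation vanishes for $k\ge2$. For $k=1$ it is at least $c^{3/2}/6$, by Lemma~\ref{lem:maps}(ii). Thus $\lambda_*^+$ and $\lambda_*^-$ are both positive multiples of the first basis vector, and \eqref{eq:kill} follows again.

Since $Z'=o_p(1)$ for fixed $K$, relations \eqref{eq:vec} and \eqref{eq:kill} give $Q_{n,K}=|\Pi Z''|^2+o_p(1)$. Here $Z''\to_d\mathcal N(0,I_K)$, and $\Pi$ is an orthogonal projection of rank $K-1$ that is independent of $Z''$. The set of such projections is compact, so every subsequential limit of $Q_{n,K}$ is $\chi^2_{K-1}$.

In both cases the limit law is continuous, so the distribution functions converge uniformly.
\end{proof}

\section{Proofs for sample splitting and estimated maps}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $s$ be the sign of $\alpha_0$. We build a smooth model and then run weakly correlated copies of it on many subintervals.

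\emph{Step 1: a smooth model.} Take a nonzero $\phi\in C_c^\infty(0,1)$, let $f=\phi\phi'$, and set
\[
e_i=\eta\nu_i(\varepsilon_i\phi+\varepsilon_i'f).
\]
Here $\nu_i$ is uniform on $\{0,1\}$, the $\varepsilon_i,\varepsilon_i'$ are fair signs, all are independent, and $\eta>0$ is small. Constants in this step depend on $\alpha_0$ and $\phi$.

Let $[T]=\|T'-1\|_\infty+\operatorname{Lip}(T')$. If $[T_{i-1}]\le1/2$, the chain rule gives $[T_i]\le|\alpha_0|[T_{i-1}]+C[T_{i-1}]^2+C\eta$. For $A=2C/(1-|\alpha_0|)$ and small $\eta$, the set $\{[T]\le A\eta\}$ is therefore invariant. It contains $\id$ and is closed in $L^1$, so it contains the stationary solution. The derivatives of $T_i$ and of every $S_i(\alpha)$ are thus bounded above and away from zero. Hence $\partial R_i(\alpha)/\partial\alpha$ is bounded on each half of $[-1,1]$, which gives Assumption 4.1 of \citet{dai2025}. Their Assumption 3.1 follows from \eqref{eq:contract}.

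In the uniform norm, $D_i^-=D_i^+\circ T_i^{-1}=D_i^++O(\eta^2)$ and $D_i^+=\alpha_0D_{i-1}^++e_i+O(\eta^2)$. So $D_0^+$, $D_0^-$ and $V_1^s$ all equal $X+O(\eta^2)$, where $X=\sum_{j\ge0}\alpha_0^je_{-j}$. Since $\sigma^2\asymp\eta^2$, we get $\lambda_1^s=\sigma^2+O(\eta^3)>0$.

For $\nu\in\{0,1\}$, define the linear functional $b_\nu(g)=\E(\ip{g\circ S_1}{D_0^s}\mid\nu_0=\nu)$. A Taylor expansion and the substitution used for Lemma~\ref{lem:maps}(ii) give
\begin{align*}
\ip{f\circ S_1}{D_0^s}&=\ip f{D_0^s}+\alpha_0\ip{f'}{X^2}+O(\eta^3),\\
\ip f{D_0^-}&=\ip f{D_0^+}+\tfrac12\ip{f'}{X^2}+O(\eta^3).
\end{align*}
Put $\theta=1/\{2(1-\alpha_0^2)\}$ and $\omega=\eta^2\ip{f'}{\phi^2+f^2}=-2\eta^2\|f\|^2$. Then
\[
\E(\ip{f'}{X^2}\mid\nu_0=\nu)=(\nu+\alpha_0^2\theta)\omega,\qquad\E\ip{f'}{X^2}=\theta\omega,\qquad\E(D_0^+\mid\nu_0)=\alpha_0\E D_0^s .
\]
For $\alpha_0>0$ the last identity forces $\E D_0^+=0$. For $\alpha_0<0$ it gives $\ip f{\E D_0^+}=\alpha_0\theta\omega/\{2(1-\alpha_0)\}+O(\eta^3)$. Therefore
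\[
\frac{b_\nu(f)}{\omega}=O(\eta)+
\begin{cases}
\alpha_0(\nu+\alpha_0^2\theta),&\alpha_0>0,\\[2pt]
\dfrac{\alpha_0\theta}{2(1-\alpha_0)}+\big(\tfrac12+\alpha_0\big)(\nu+\alpha_0^2\theta),&\alpha_0<0 .
\end{cases}
\]
The leading term cannot vanish for both values of $\nu$. In the second case that would force $\alpha_0=-1/2$, which leaves the nonzero first summand. We can thus fix a small $\eta$ for which
\[
\lambda_1^s>0,\qquad\kappa:=\E\,b_{\nu_0}(e_1)^2\ge\tfrac12\eta^2\,\E\,b_{\nu_0}(f)^2>0 .
\]

\emph{Step 2: many copies.} Divide $[0,1]$ into $J$ equal cells, and let the innovation act on each cell by an affinely rescaled copy of the map in Step 1. At time $i$ all cells share $\nu_i$. With probability $J^{-1/2}$ they also share the two signs, and otherwise their signs are independent. Rescaling commutes with composition, inversion and contraction. So each cell follows the model of Step 1, and the derivative bounds persist.

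An inner product of displacements is $J^{-3}$ times the sum of the inner products in the unscaled copies. The cross-covariance operator of the innovations in two different cells is $J^{-1/2}$ times the covariance operator in one cell. Marking quantities of the new model by $J$, we get
\[
\lambda_{1,J}^s=J^{-2}\lambda_1^s,\qquad\Xi_J=J^{-2}\Xi,\qquad\tau_J^2=J^{-6}\{J+J(J-1)J^{-1}\}\tau^2\le2J^{-5}\tau^2 .
\]
Let $e_1^{(j)}$ be the unscaled innovation of cell $j$ at time $1$. The conditional mean of $\Xi_Jm_{1,J}$, given $\nu_0$ and all the $e_1^{(j)}$, is $J^{-3}\sum_jb_{\nu_0}(e_1^{(j)})$. By Jensen's inequality,
\[
\Xi_J^2\,\E m_{1,J}^2\ge J^{-6}\{J+J(J-1)J^{-1/2}\}\kappa\ge J^{-9/2}\kappa .
\]
It follows that
\[
x_J^2:=\frac{(\lambda_{1,J}^s)^2\,\E m_{1,J}^2}{\tau_J^2}\ge\frac{(\lambda_1^s)^2\kappa}{2\Xi^2\tau^2}\sqrt J\longrightarrow\infty .
\]

For the sample-splitting test, $k_{ov}=1$ and $k_{ra}=2$. By Theorem~\ref{thm:acf}(a) and the Cauchy--Schwarz inequality, the lag-one term of its statistic converges to a multiple of $\chi_1^2$, with multiplier at least $1-2|x_J|+2x_J^2$. Under \eqref{eq:identity} the multiplier would be one. The other terms of the statistic are nonnegative, so a sufficiently large $J$ proves the theorem.
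\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:rank}]
Let $e_i$ be a multiple of $\phi$, where $\|\phi\|=1$. As $\alpha_0\uparrow0$ we have $\|S_i-\id\|_\infty\le|\alpha_0|\to0$. So $u_1\to e_1$, $D_0^-\to\widetilde e_0$ and $V_1^-\to\widetilde e_0$ boundedly in $L^1$, and $\Xi\to\sigma^2$. The first coordinates of $-M_1$ and $M_2$ then both tend to $\E\ip{e_0}{\widetilde e_0}>0$, while
\[
\E m_1^2\to\sigma^{-2}\E\ip{\phi}{\widetilde e_0}^2\le1 .
\]
Equality would make $\widetilde e_0$ a multiple of $\phi$ almost surely. The first and third relations in Lemma~\ref{lem:maps}(ii) would then give $\widetilde e_0=e_0$, and the second would give $e_0=0$. So the limit is less than one, and \eqref{eq:identity} fails near zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
For finite $N$, the $j$-th coordinate of $X_i$ is the integral of $F_{\mu_i}^{-1}$ against the density of the $j$-th uniform order statistic. Thus $X_i$ is linear in $F_{\mu_i}^{-1}$ for every $N\le\infty$. Since $\alpha_0\ge0$,
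\[
\E(F_{\mu_i}^{-1}\mid\F_{i-1})=(1-\alpha_0)F_{\mu_F}^{-1}+\alpha_0F_{\mu_{i-1}}^{-1}.
\]
Subtract $\E X_i$ from $X_i,Y_i,Y_i',W_i$, which does not change the statistics. Let $\mathcal G_i$ be generated by $\F_i$ and the samples up to time $i$. Then $\E(W_i\mid\mathcal G_{i-1})=\alpha_0X_{i-1}$.

Put $g_{i,0}=\ip{Y_i}{Y_i'}$, $g_{i,k}=\ip{W_i}{W_{i-k}}$ for $k\ge1$, and $\zeta_i=(g_{i,k}-\alpha_0g_{i-1,k-1})_{k=1}^K$. These sequences are bounded, stationary and ergodic, and $\E g_{i,k}=\alpha_0^k\gamma_0$. Hence $\overline W=O_p(n^{-1/2})$, and
\begin{equation}\label{eq:yw}
(\widehat\gamma_k-\alpha_0\widehat\gamma_{k-1})_{k=1}^K=\overline\zeta+O_p(1/n),\qquad\overline\zeta=\frac1n\sum_{i=1}^n\zeta_i .
\end{equation}

Given $\mathcal G_{i-2}$ and $\mu_{i-1}$, the variables $g_{i,k}$ and $\alpha_0g_{i-1,k-1}$ have the same mean. It is $\alpha_0\|X_{i-1}\|^2$ for $k=1$ and $\alpha_0\ip{X_{i-1}}{W_{i-k}}$ for $k\ge2$. So $\E(\zeta_i\mid\mathcal G_{i-2})=0$. Up to a bounded term, $n\overline\zeta$ is therefore the sum of the stationary ergodic martingale differences $\zeta_i-\E(\zeta_i\mid\mathcal G_{i-1})+\E(\zeta_{i+1}\mid\mathcal G_i)$. It follows that
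\[
\sqrt n\,\overline\zeta\to_d\mathcal N(0,\Lambda),\qquad\Lambda=\lim n\operatorname{Var}(\overline\zeta)=\sum_{|j|\le1}\E(\zeta_0\zeta_j^\top).
\]
By \eqref{eq:yw}, $\widetilde\alpha-\alpha_0=\overline\zeta_1/\gamma_0+o_p(n^{-1/2})$ and $\widehat c=P_{\alpha_0}\overline\zeta+o_p(n^{-1/2})$. The ergodic theorem gives $\widehat\Lambda\to_p\Lambda$.

Now let $N<\infty$. Each $\mu_i$ has support $[0,1]$, so $\Psi_i=\operatorname{Cov}(W_i\mid\mu_i)$ is positive definite. Take $a\neq0$, and let $k$ be the largest index with $a_k\neq0$. Condition on all the distributions. Then $\sum_ia^\top\zeta_i$ is a sum of functions of single periods and of multiples of the products $\ip{W_i-X_i}{W_j-X_j}$ with $i>j$. These products are uncorrelated with each other and with the single-period terms. Those with $i-j=k$ have coefficient $a_k$. Hence
\[
a^\top\Lambda a\ge a_k^2\,\E\operatorname{tr}(\Psi_k\Psi_0)>0 .
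\]
Since $P_{\alpha_0}$ has rank $K-1$, the chi-square limit follows.
\end{proof}

\end{document}
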